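\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fall}[1]{^{\underline{#1}}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{marr}{Marr Conjecture}
\newtheorem*{resonance}{Resonance Condition}

\begin{document}

\title{The Marr Conjecture in Higher Dimensions and Zeros of Laguerre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Marr conjecture asks whether an exponentially decaying function is determined, up to a constant, by the zeros of its Ricker wavelet transform. Allen and Kon proved this on the line, through a theorem that needs a genericity condition on the wavelet. We treat all dimensions $d\ge2$ without that condition. The zeros always determine the function up to finitely many parameters, and they determine a generic compactly supported function up to a constant. For functions of nonzero mean, the conjecture holds in $\R^d$ if and only if $d/2$ is not a zero of one of an explicit family of Laguerre polynomials. This is the case in almost every dimension, but not for $d=4,12,15,24$. For unrestricted mean, the conjecture is false in every even dimension and for all $2\le d\le16$.
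\end{abstract}

\section{Introduction}

\subsection{Background}

Recovering a function from the zeros of its wavelet transform is a problem that originates in Marr's theory of vision \cite{Marr}. Let $G(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$, let $M=\Delta G$ be the Ricker wavelet, and write $\psi_\sigma(x)=\sigma^{-d}\psi(x/\sigma)$. The zeros of $f*M_\sigma$ are the \emph{edges} of $f$ at scale $\sigma$. They are also the nodes, at time $\sigma^2$, of the solution of $u_t=\frac12\Delta u$ with initial condition $\Delta f$.

Let $\cX$ be the space of real functions on $\R^d$ with $\int|f(x)|e^{\gamma|x|}\,dx<\infty$ for some $\gamma>0$. Let $\cX_\infty$ be the subspace on which this holds for all $\gamma$.

\begin{marr}
If $f,g\in\cX$ have the same edges at a sequence of scales $\sigma_i\to\infty$, then they are proportional.
\end{marr}

Some decay is needed, by a periodic example of Meyer \cite{Meyer}. Early positive results assume polynomial or band-limited data \cite{YP,CSO}, or use gradients along the edges as well \cite{HM}.

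The closest work is that of Allen and Kon \cite{AK}. Their main theorem gives unique determination for any wavelet $\psi$ satisfying a genericity condition: the regular zeros (points of sign change) of one homogeneous derivative $P(\partial)\psi$ never lie in the zero set of a non-proportional one. They verify this for $M$ when $d=1$. For $d\ge2$ they leave the condition, and the conjecture, open.

We show that the condition often fails for $M$ when $d\ge2$, and we study what the edges determine without it.

\subsection{Results on unique determination}

Throughout, $d\ge2$, and a sequence of scales $\sigma_i\to\infty$ is fixed. For nonzero $f\in\cX$, let $\ord f$ be the lowest order of a nonzero moment of $f$, and put
\[
\cE(f)=\{g\in\cX:\ g*M_{\sigma_i}\text{ vanishes wherever }f*M_{\sigma_i}\text{ does, for all }i\}.
\]
This vector space contains every function with the same edges as $f$. Our first result needs no further hypothesis.

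\begin{theorem}\label{finite}
For every nonzero $f\in\cX$, the space $\cE(f)$ is finite-dimensional. Its elements are determined by their moments of order at most $C(d+\ord f)^4$, where $C$ is an absolute constant.
\end{theorem}

Whether any of these moments are needed is an arithmetic question. Let $L_n^{(\alpha)}$ denote the Laguerre polynomials.

\begin{resonance}
An integer $D\ge2$ is resonant if
\[
L_n^{(D/2-1+j)}(D/2)=0\quad\text{for some integers }n\ge2,\ j\ge0 .
\]
\end{resonance}

\begin{theorem}\label{mean}
The Marr conjecture holds for all $f$ on $\R^d$ with $\int f\ne0$ if and only if $d$ is not resonant. In that case $\cE(f)=\R f$ for every such $f$.
\end{theorem}

\begin{theorem}\label{counter}
Suppose that $d+2l$ is resonant, where $l\ge0$ is an integer, and $l=1$ if $d=2$. Then there are linearly independent smooth real functions $f,g$ on $\R^d$, of Gaussian decay, with the same edges at every scale $\sigma>0$. If $l=0$, then $\int f\neq0$.

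In particular, the Marr conjecture is false in every even dimension and in every odd dimension $3\le d\le15$.
\end{theorem}

For compactly supported functions, failure is exceptional in every dimension. Write $\cL f(\xi)=\int f(y)e^{\xi\cdot y}\,dy$, and call a nonzero $\eta\in\C^d$ \emph{null} if $\eta\cdot\eta=0$.

\begin{theorem}\label{generic}
Let $f\in\cX_\infty$. Suppose that, for some null $\eta$, the entire function $\lambda\mapsto\cL f(\lambda\eta)$ has a simple zero $\lambda_0\ne0$. Then $\cE(f)\cap\cX_\infty=\R f$.

For any ball $K$, this hypothesis holds on an open dense subset of $L^1(K)$, and of each of its closed affine subspaces of finite codimension.
\end{theorem}

Thus uniqueness remains generic when finitely many moments are prescribed. Theorems \ref{finite} and \ref{mean} hold, with the same proofs, for the slightly larger class $\mathcal P_\gamma'\cap L^1$ used in \cite{AK}.

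Two cases are not settled here. One is that of functions of mean zero in odd dimensions $d\ge17$. The other is that of compactly supported functions covered by neither Theorem \ref{mean} nor Theorem \ref{generic}.

\subsection{Results on zeros of Laguerre polynomials}

For fixed rational $\alpha>-1$, Filaseta and Lam \cite{FL} proved that $L_n^{(\alpha)}$ is irreducible for large $n$, extending work of Schur. We need a statement uniform in $\alpha$.

\begin{theorem}\label{laguerre}
Let $x$ be a zero of $L_n^{(\alpha)}$, where $\alpha\ge0$ and $2\alpha\in\Z$. Let $S$ consist of $2$ and the primes dividing the norm of the algebraic integer $2x$. Then, with $C$ absolute,
\[
n\le C|S|^3,\qquad \alpha\le x+\sqrt{(4n+2)x}.
\]
\end{theorem}

In particular, resonance of a given $D$ can be decided by a finite computation.

\begin{corollary}\label{list}
\begin{enumerate}
\item[(a)] The integers $15$ and $2r(r-1)$, $r\ge2$, are resonant.
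\item[(b)] Apart from $4$, no prime power or twice a prime power is resonant.
\item[(c)] The number of resonant $D\le X$ is $X^{1/2+o(1)}$.
\end{enumerate}
\end{corollary}

So below $20$ the resonant dimensions are exactly $4$, $12$ and $15$. The reducibility of the Laguerre polynomials behind these three cases is known \cite{FFL,FL,LNS}.

\section{Moment Expansion and Division}

In this section we turn inclusion of edges into divisibility of power series. We then restrict the series to the cone of null vectors, where Laguerre polynomials appear.

\subsection{The expansion at infinite scale}

For $f\in\cX$, the function $\cL f$ is holomorphic in a tube around $i\R^d$, and its Taylor coefficients at $0$ are the moments of $f$ divided by factorials. Hence $f=0$ if all moments vanish. Put $q(\xi)=\xi\cdot\xi$ and
\[
U_f(\xi,\tau)=\int f(y)\,\Delta_y\bigl(e^{\xi\cdot y+\tau|y|^2}\bigr)\,dy .
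\]
This function is smooth for small $\xi$ and $\tau\le0$, and satisfies $\partial_\tau U_f=\Delta U_f$. Its Taylor series at the origin is $e^{\tau\Delta}(q\,\cL f)$. Moreover,
\begin{equation}\label{appell}
f*M_\sigma(\sigma w)=\sigma^2G_\sigma(\sigma w)\,U_f\Bigl(\frac w\sigma,-\frac1{2\sigma^2}\Bigr).
\end{equation}
Taylor expansion of the last factor is a form of the moment expansion in \cite{AK}.

Give $\xi$ weight $1$ and $\tau$ weight $2$. The part of $U_f$ of lowest weight is $e^{\tau\Delta}Q_f$, where $Q_f$ is the lowest homogeneous part of $q\,\cL f$ and has degree $\ord f+2$. For a real homogeneous polynomial $Q\ne0$, put $H_Q=e^{-\Delta/2}Q$, so that $H_QG=Q(-\partial)G$.

\subsection{Division}

The next two arguments adapt ones for harmonic functions, due to Brelot and Choquet \cite{BC}, Murdoch \cite{Mur}, and Logunov and Malinnikova \cite{LM}.

\begin{lemma}\label{divlemma}
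A real polynomial $R$ that vanishes at all regular zeros of $H_Q$ is divisible by $H_Q$.
\end{lemma}

\begin{proof}
If $H_Q=AB$ with $A$ nonconstant, then $\int AB^2G=\int (Q(\partial)B)\,G=0$, so $A$ takes both signs. Therefore $H_Q$ is squarefree, and each of its irreducible factors takes both signs.

Let $A$ be such a factor. By \cite[Theorem 4.5.1]{BCR}, $A$ divides every polynomial that vanishes on its real zero set. This applies to $R\,\partial_iH_Q$, because a zero with nonzero gradient is regular. So $A$ divides $RB\,\partial_iA$. Choosing $i$ with $\partial_iA\neq0$ gives $A\mid R$.
\end{proof}

\begin{proposition}\label{division}
If $g\in\cE(f)$, then the Taylor series of $U_f$ divides that of $U_g$ in $\R[[\xi,\tau]]$.
\end{proposition}

\begin{proof}
Write $Q=Q_f$ and $e=\deg Q$. Let $B$ be a polynomial, and suppose that the Taylor series of $R=U_g-BU_f$ has a nonzero lowest part $R^\circ$, of weight $k$. As $\sigma\to\infty$, locally uniformly in $w$,
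\[
\sigma^eU_f\Bigl(\frac w\sigma,-\frac1{2\sigma^2}\Bigr)\to H_Q(w),\qquad
\sigma^kR\Bigl(\frac w\sigma,-\frac1{2\sigma^2}\Bigr)\to R^\circ(w,-\tfrac12).
\]
Each regular zero of $H_Q$ is a limit of zeros of the first function along $\sigma=\sigma_i$. The second function vanishes at these zeros by \eqref{appell}. Lemma \ref{divlemma} now shows that $H_Q$ divides $R^\circ(\cdot,-\frac12)$.

The quotient has degree at most $k-e$ and the parity of $k-e$. Hence $R^\circ=B^\circ e^{\tau\Delta}Q$ for a polynomial $B^\circ$ of weight $k-e$. Replacing $B$ by $B+B^\circ$ raises $k$. Start from $B=0$ and iterate.
\end{proof}

\subsection{Restriction to the null cone}

Write $b\fall k=b(b-1)\cdots(b-k+1)$ and
\begin{equation}\label{Lambda}
\Lambda_n(b;x)=(-1)^nn!\,L_n^{(b-n)}(x)=\sum_{k=0}^n(-1)^k\binom nk b\fall k\,x^{n-k}.
\end{equation}
For a power series $F$ and a null vector $\eta$, define an element of $\C[[\lambda]][p]$ by
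\[
\cD_mF=\sum_{k=0}^m\binom mk(\lambda p)^{m-k}\bigl(\lambda\partial_\lambda+\tfrac d2+m-1\bigr)\fall k\,F(\lambda\eta).
\]

\begin{lemma}\label{cone}
Suppose that $e^{\tau\Delta}(q^mF)$ divides $e^{\tau\Delta}(q^nE)$, and that neither $F(\lambda\eta)$ nor $E(\lambda\eta)$ is the zero series. Then $\cD_mF$ divides $\cD_nE$.
\end{lemma}

\begin{proof}
Let $\theta=\xi\cdot\nabla$. We have $\Delta(q^mF)=4mq^{m-1}(\theta+\frac d2+m-1)F+q^m\Delta F$. So, for $k\le m$,
\[
\Delta^k(q^mF)\equiv4^km\fall k\,q^{m-k}\bigl(\theta+\tfrac d2+m-1\bigr)\fall kF\pmod{q^{m-k+1}}.
\]
Take a null $\eta^*$ with $\eta\cdot\eta^*=1$, and substitute $\xi=\lambda\eta+\eps p\eta^*$, $\tau=\eps/2$. This is a ring homomorphism into $\C[[\lambda]][p][[\eps]]$. It sends $q$ to $2\eps\lambda p$, and hence $e^{\tau\Delta}(q^mF)$ to $(2\eps)^m\cD_mF+O(\eps^{m+1})$. Both $\cD_mF$ and $\cD_nE$ are nonzero, so it remains to compare lowest coefficients in $\eps$.
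\end{proof}

\begin{corollary}\label{reduction}
Let $0\ne g\in\cE(f)$. Write $Q_f=q^mF$ and $Q_g=q^nE$ with $q\nmid F$ and $q\nmid E$, and let $\deg F=l$, $\deg E=l+j$. Then $n\ge m\ge1$, $j\ge0$, and
\[
L_m^{(\alpha)}\ \text{ divides }\ L_n^{(\alpha+j)},\qquad \alpha=l+\tfrac d2-1 .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{division}, $e^{\tau\Delta}Q_f$ divides $e^{\tau\Delta}Q_g$. Set $\tau=0$. Since $q$ is prime in $\R[\xi]$, we get $m\le n$ and $F\mid E$. Also $q\nmid FE$, so there is a null $\eta$ with $F(\eta)E(\eta)\ne0$. By homogeneity, $\cD_mF=m!\,\lambda^lF(\eta)L_m^{(\alpha)}(-\lambda p)$, and similarly for $E$. Apply Lemma \ref{cone}.
\end{proof}

\section{Zeros of Laguerre Polynomials}

We prove Theorem \ref{laguerre} by estimating the derivative of the polynomial at a zero, at all places of $\mathbb Q(x)$.

Let $2b\in\Z$. Since $\binom nk b\fall k=n\fall k\binom bk$ and $\binom bk\in\Z[\frac12]$, formula \eqref{Lambda} gives
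\begin{equation}\label{cong}
\Lambda_n(b;x)\equiv x^n\pmod n
\end{equation}
in $\Z[\frac12][x]$, and in $\Z[x]$ if $b\in\Z$. The generating function $\sum\Lambda_kt^k/k!=e^{xt}(1-t)^b$ gives
\begin{equation}\label{rec}
\Lambda_n'=n\Lambda_{n-1},\qquad \Lambda_{k+1}=(x-b+k)\Lambda_k-kx\Lambda_{k-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{laguerre}]
Put $b=n+\alpha$ and $P=2^n\Lambda_n(b;\cdot)$. This is a monic polynomial in $2x$ with integer coefficients. At the given zero $x$, consider
\[
\Theta=xP'(x),\qquad \Pi=4^nn!\,b\fall n .
\]
Here $\Theta$ is an algebraic integer and $\Pi$ is a positive integer.

\emph{Step 1: $\Theta$ is a unit at each prime ideal above a prime $p\notin S$.}
At such an ideal $x$ is a unit, so $p\nmid n$ by \eqref{cong}. If $\Theta\equiv0$, then $\Lambda_n\equiv\Lambda_{n-1}\equiv0$. By \eqref{rec}, $\Lambda_k\equiv0$ for all $k\ge n$. This contradicts \eqref{cong} when $p\mid k$.

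\emph{Step 2: $\Theta$ divides $\Pi$.}
With $\vartheta=2x\partial_x$, Laguerre's equation reads $\vartheta^2P=(2x-2\alpha)\vartheta P-4nxP$. So at the zero, every $\vartheta^kP$ lies in $\Theta\,\Z[2x]$. But $\prod_{k=1}^n(\vartheta-2k)P$ is the constant $\pm2^nn!\,P(0)=\pm\Pi$.

\emph{Step 3: $\Theta^2\ge x\Pi$ at every zero of $P$.}
The Gauss--Laguerre weight at $x$ is $n!\,\Gamma(b+1)/(x\Lambda_n'(x)^2)$; see \cite[\S15.3]{Szego}. The weights are positive and sum to $\Gamma(\alpha+1)$. Hence $x\Lambda_n'(x)^2\ge n!\,b\fall n$, which is the claim.

Let $\Pi_S$ be the part of $\Pi$ composed of primes in $S$. The norm of $2x$ is at least $1$, so taking norms in the three steps gives $\Pi\le2\Pi_S^2$.

On the one hand, $\Pi\ge(nb/2)^n$. On the other, counting multiples of prime powers in $n!$ and in $\prod_{i<n}(2b-2i)$ gives
\[
\Pi_S\le4^n\exp\Bigl(2n\sum_{p\in S}\frac{\log p}{p-1}\Bigr)(2b)^{|S|}\le(C|S|)^{9n/4}(2b)^{|S|}.
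\]
Here the estimates of Mertens and Chebyshev bound the sum by $\frac98\log|S|+O(1)$. If $n\ge4|S|$, we obtain $n\sqrt b\le C|S|^{9/2}$. Since $b\ge n$, the first assertion follows.

For the second, assume $\alpha>x$. The function $\phi(t)=t^{\alpha/2}e^{-t/2}L_n^{(\alpha)}(t)$ satisfies
\[
(t\phi')'+\Bigl(n+\frac12-\frac{(\alpha-t)^2}{4t}\Bigr)\phi=0 .
\]
Multiplying by $\phi$ and integrating over $(0,x)$ shows that the bracket is positive somewhere on that interval. It increases there, so it is positive at $t=x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
With $a=D/2$, resonance means that $\Lambda_n(b;a)=0$ for $b=a+j+n-1$.

(a) With $y=x-b$, we have $\Lambda_2=y^2-b$ and $\Lambda_3=y^3-3by-2b$. So we may take $(n,a,b)=(2,r^2-r,r^2)$ or $(3,\frac{15}2,\frac{27}2)$.

(b) The case $a=1$ is excluded by \eqref{cong}. Otherwise $b-1>|a-n|$. By \eqref{Lambda},
\[
\Lambda_n(b;a)\equiv a^n\pmod b,\qquad \Lambda_n(b;a)\equiv a^{n-1}(a-n)\pmod{b-1}.
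\]
Suppose $D$ is a power of an odd prime $p$. Then so is $2b$. The odd number $2b-2$ is therefore prime to $p$ and divides the odd number $2a-2n$, which is too small.

Suppose $a$ is a power of a prime $p$. Then so is $b$, and $b-1$ divides $a-n$, which forces $n=a$. Modulo $b-2$ we then find $\Lambda_n(b;a)\equiv-a^{n-1}$. So $b-2$ is a power of $p$ too. Since $b>a$, this gives $b=4$ and $a=2$.

(c) The lower bound follows from (a). If $D\le X$, Theorem \ref{laguerre} gives $n\le C\log^3X$ and $j\le C\sqrt{nX}$. For fixed $n$ and $j$, the polynomial $a\mapsto\Lambda_n(a+j+n-1;a)$ is nonzero at $a=1$, so it has at most $n$ roots. The count is thus $O(\sqrt X\log^8X)$.
\end{proof}

\section{Proof of Unique Determination}

\subsection{Functions of exponential decay}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $0\ne g\in\cE(f)$, and use the notation of Corollary \ref{reduction}. Put $\mu=m+\alpha$, and let $x$ be the smallest zero of $L_m^{(\alpha)}$. The zeros have mean $\mu$, so $x\le\mu$. The norm of $2x$ divides $2^m\mu\fall m$, so $|S|\le1+m\log_2(2\mu)$.

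Since $x$ is also a zero of $L_n^{(\alpha+j)}$, Theorem \ref{laguerre} gives
\[
\ord g=2n+l+j-2\le C\bigl(m\log(2\mu)\bigr)^3+C\mu\le C'(d+\ord f)^4 .
\]
Hence only the zero element of $\cE(f)$ has vanishing moments up to this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
If $\int f\ne0$, then $m=1$ and $l=0$, and the zero of $L_1^{(\alpha)}$ is $d/2$. Suppose $d$ is not resonant. For any nonzero $g\in\cE(f)$, Corollary \ref{reduction} forces $n=1$, and then $j=0$. Thus $\int g\ne0$. So the integral is injective on $\cE(f)$, and $\cE(f)=\R f$.

The converse is the case $l=0$ of Theorem \ref{counter}, proved in Section \ref{necessity}.
\end{proof}

\subsection{Functions of compact support}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $g\in\cE(f)\cap\cX_\infty$, and write $U_g=BU_f$ as in Proposition \ref{division}. After subtracting a multiple of $f$ from $g$, we may assume $B(0)=0$. We must show that $g=0$.

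Suppose not. Put $F=\cL f$, and write $\cL g=q^{n-1}E$ with $E$ entire and $q\nmid E$. The hypothesis on $\eta$ persists for nearby null vectors. The function $E$ cannot vanish on an open subset of the null cone: the cone is irreducible for $d\ge3$, and for $d=2$ its two lines are complex conjugate. So we may assume $E(\lambda\eta)\not\equiv0$.

Put $u=\lambda^{d/2}F(\lambda\eta)$ and $v=\lambda^{d/2+n-1}E(\lambda\eta)$. Then
\[
\cD_1F=\lambda^{1-d/2}(p+\partial_\lambda)u,\qquad \cD_nE=\lambda^{1-d/2}(p+\partial_\lambda)^nv .
\]
By Lemma \ref{cone}, the second polynomial vanishes at the root $p=-u'/u$ of the first:
\begin{equation}\label{ode}
\sum_{k=0}^n\binom nk\Bigl(-\frac{u'}u\Bigr)^{n-k}v^{(k)}=0 .
\end{equation}
This identity continues analytically to $\lambda_0$, where $u'/u$ has a simple pole with residue $1$. Let $\nu\ge0$ be the order of vanishing of $v$ there. The coefficient of $(\lambda-\lambda_0)^{\nu-n}$ in \eqref{ode} gives $\Lambda_n(\nu;1)=0$. By \eqref{cong}, $n=1$.

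Now \eqref{ode} says that $E(\lambda\eta)/F(\lambda\eta)$ is a nonzero constant. But this ratio is $B(\lambda\eta,0)$, which vanishes at $\lambda=0$. This contradiction proves the first assertion.

For the second, openness follows from Hurwitz's theorem. To prove density, fix $\eta=(1,i,0,\dots,0)$ and write $\Phi_h(\lambda)=\cL h(\lambda\eta)$. Let $Y\subset L^1(K)$ be a closed subspace of finite codimension, and let $f\in L^1(K)$. We perturb $f$ within $f+Y$.

The real and imaginary parts of $\Phi_h(\lambda)$ and $\Phi_h'(\lambda)$, at distinct points $\lambda\ne0$, are linearly independent functionals of $h\in L^1(K)$. Indeed, a relation among them would make a nontrivial sum $\sum(c_k+c_k'z)e^{\lambda_kz}$ constant in $z=y_1+iy_2$. Therefore $h\mapsto(\Phi_h(\lambda),\Phi_h'(\lambda))$ maps $Y$ onto $\C^2$ for all but finitely many $\lambda$. If $\Phi_f$ has infinitely many zeros, an arbitrarily small perturbation in $Y$ thus makes one of them simple.

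Otherwise $\Phi_f\in\C[\lambda]e^{\beta\lambda}$ for some $\beta$, by Hadamard's theorem. That space has countable dimension, whereas $\{\Phi_h:h\in Y\}$ is an infinite-dimensional Banach quotient of $Y$. So $\Phi_h/\Phi_f$ is transcendental for some $h\in Y$. By Picard's theorem, $\Phi_{f+th}$ has infinitely many zeros for all small $t\ne0$, and the previous case applies.
\end{proof}

\section{Necessity of the Arithmetic Condition}\label{necessity}

Here we prove Theorem \ref{counter}. Fix a resonant $D$, with its $n$ and $j$, and put $a=D/2$ and $\tilde a=a+j$. By Corollary \ref{list}(b), $a\ge2$.

Resonance supplies two self-similar solutions of the heat equation with a common nodal sphere. When $j>0$, the second is much larger than the first at infinity, so adding it creates new zeros. We therefore deform both solutions. Part 1 keeps the nodal sphere common to the two, and Part 2 shows that the first comes to dominate the second.

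For $h$ holomorphic near $|\tau|\le\frac12$, define
\[
V_a[h](z,\tau)=\sum_{i\ge0}\frac{h^{(i)}(\tau)\,z^i}{i!\,(a)_i},\qquad (a)_i=a(a+1)\cdots(a+i-1).
\]
For $|\tau|\le\frac14$ this is bounded by $e^{4|z|}\max_{|\tau|\le1/2}|h|$. It solves
\begin{equation}\label{radial}
V_\tau=zV_{zz}+aV_z,\qquad V(0,\tau)=h(\tau),
\end{equation}
which is the radial heat equation on $\R^{2a}$ in the variable $z=|x|^2/2$. Solutions of the heat equation are analytic in $x$, so $V_a[h]$ is the only solution of \eqref{radial} that is smooth at the center.

We use the classical lens transformation (compare \cite{Niederer}), which is checked by differentiation. Let $y''=\Omega y$ and $T'=y^{-2}$, as functions of $\zeta$. Then $V$ solves the equation in \eqref{radial} if and only if
\begin{equation}\label{lens}
W(z,\zeta)=y^{-a}e^{-zy'/y}\,V(z/y^2,T)\quad\text{solves}\quad W_\zeta=zW_{zz}+aW_z-\Omega zW .
\end{equation}

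\begin{proposition}\label{pair}
There are $h=\tau+O(\tau^2)$ and $\tilde h=\tau^n+O(\tau^{n+1})$, holomorphic near $|\tau|\le\frac12$ and real for real $\tau$, and a constant $C_0$, such that
\[
z^{j/2}\,\bigl|V_{\tilde a}[\tilde h](z,\tau)\bigr|\le C_0\,\bigl|V_a[h](z,\tau)\bigr|\qquad(z\ge0,\ -\tfrac14\le\tau<0).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}, given Proposition \ref{pair}]
Let $D=d+2l$. We need nonzero homogeneous harmonic polynomials $Y,\tilde Y$ on $\R^d$, of degrees $l$ and $l+j$, with $Y\mid\tilde Y$. For $d\ge3$, take
\[
Y=\operatorname{Re}(x_1+ix_2)^l,\qquad \tilde Y=Y\cdot Z(x_1^2+x_2^2,x_3),
\]
where $Z(|x'|^2,x_3)$ is the zonal harmonic of degree $j$ on $\R^{2l+2}\times\R$. For $d=2$ we have $D=4$ and $j=1$, and we take $Y=x_1$, $\tilde Y=x_1x_2$.

For $t\ge8$, put
\[
u(x,t)=Y(x)\,t^{-a}e^{-|x|^2/2t}\,V_a[h]\Bigl(\frac{|x|^2}{2t^2},-\frac1t\Bigr),
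\]
and define $\tilde u$ in the same way from $\tilde Y,\tilde a,\tilde h$. By \eqref{lens} with $y=t$, and since $Y$ and $\tilde Y$ are harmonic, both solve $u_t=\frac12\Delta u$ on $\R^d$. Since $|\tilde Y|\le C|x|^j|Y|$, the proposition gives $|\tilde u|\le C|u|$. So $u$ and $u+\delta\tilde u$ have the same zeros for small $\delta>0$. They are linearly independent, because at a generic fixed $x$ we have $|u|\asymp t^{-a-1}$ and $|\tilde u|\asymp t^{-\tilde a-n}$ as $t\to\infty$.

Write $h=\sum_{k\ge1}h_k\tau^k$. Define $F$ like $u$, with $h$ replaced by $\sum h_k\tau^{k-1}/(a+k-1)$. Comparing the radial factors at the center gives $F_t=u$, that is, $\Delta F=2u$. Also $|F|\le C|Y|e^{-|x|^2/4t}$. So $f=F(\cdot,8)$ has Gaussian decay, and uniqueness for the heat equation gives
\[
f*M_\sigma=2\sigma^2u(\cdot,8+\sigma^2).
\]
Define $\tilde f$ likewise, and put $g=f+\delta\tilde f$. If $l=0$, then $\int f=\lim_{t\to\infty}(2\pi t)^{d/2}F(0,t)\ne0$. The last sentence of the theorem follows from Corollary \ref{list}(a).
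\end{proof}

In the rest of this section $\eps>0$ is small. The constants $C,c>0$ do not depend on $\eps$, $k$, $z$ or $\tau$.

\subsection{Part 1: Construction of a common nodal curve}

Let $s=|x|^2/2$. On radial functions in the ball $s<a$ of $\R^{2a_*}$, with the Dirichlet condition, consider
\[
-\tfrac12\Delta+\tfrac s4-\tfrac{a_*}2-n_*=e^{-s/2}\bigl(-s\partial_s^2-(a_*-s)\partial_s-n_*\bigr)e^{s/2}.
\]
Call this operator $\cH$ when $(a_*,n_*)=(a,1)$, and $\tilde\cH$ when $(a_*,n_*)=(\tilde a,n)$. Each has the null vector $e^{-s/2}L_{n_*}^{(a_*-1)}(s)$. For $\tilde\cH$, this is the resonance condition. Normalize these vectors to equal $1$ at the center, and call them $\psi_0$ and $\tilde\psi_0$.

We first collect spectral facts. They hold for both operators, and we omit the tilde. Let $\lambda_p$ be the eigenvalues and $\varphi_p$ the orthonormal eigenfunctions, with $\varphi_p(0)>0$.

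The operator $-\frac12\Delta$ has eigenvalues $j_{a_*-1,p}^2/4a$, where $j_{a_*-1,p}$ are the zeros of $J_{a_*-1}$. Their gaps are comparable to $p$. By first-order perturbation theory, the potential $s/4$ shifts them by its average along a radius, which is $a/12$, up to $o(1)$. McMahon's expansion \cite[\S15.53]{Watson} then gives
\begin{equation}\label{eig}
\lambda_p=\frac{\pi^2}{4a}\Bigl(p+\frac{a_*}2-\frac34\Bigr)^2-\frac{(a_*-1)^2-\frac14}{4a}+\frac a{12}-\frac{a_*}2-n_*+o(1).
\end{equation}
Variation of constants against Bessel's equation shows that $\varphi_p$ and $\partial_r\varphi_p$ have the usual Bessel asymptotics, with errors $O(1/p)$ times the envelopes. In particular,
\begin{equation}\label{efun}
\varphi_p(0)\asymp p^{a_*-1/2},\qquad |\partial_r\varphi_p|\asymp p\ \text{ on the boundary}.
\end{equation}

For smooth radial $\chi$, Green's formula and \eqref{efun} give $\langle\chi,\varphi_p\rangle=O(1/p)$. This order is exact, for large $p$, if $\chi\ne0$ on the boundary. That applies to $\chi=\cH(s\psi_0)=-a_*\psi_0-x\cdot\nabla\psi_0$. Hence
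\begin{equation}\label{coupling}
|\langle s\psi_0,\varphi_p\rangle|\asymp p^{-3}\qquad\text{for large }p .
\end{equation}

Next we compare the two spectra by \eqref{eig}. If $j$ is odd, the distance from $\lambda_p$ to the spectrum of $\tilde\cH$ tends to infinity. If $j$ is even, then
\[
\lambda_p-\tilde\lambda_{p-j/2}\to\frac{(\tilde a-1)^2-(a-1)^2}{4a}+\frac j2+n-1\ge2 .
\]
(If $j=0$ then $n\ge3$, because $\Lambda_2(a+1;a)=-a$.) Let $k_p$ and $\tilde k_p$ be integers nearest to $\lambda_p$ and $\tilde\lambda_p$. It follows that \emph{no large integer belongs to both sequences}.

Fix an integer $I>\tilde a$, and use the Sobolev norms
\[
\|\phi\|_k=\sum_{i=0}^Ik^{-i}\|\phi\|_{H^{3+2i}},
\]
which decrease with $k$.

\begin{lemma}\label{resolvent}
Let $k$ be large, and let $\lambda_p$ be an eigenvalue nearest to $k$. Let $\phi$ be smooth, radial and zero on the boundary, and put $\phi^\perp=\phi-\langle\phi,\varphi_p\rangle\varphi_p$. Then:
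\begin{enumerate}
\item[(a)] $|\langle\phi,\varphi_p\rangle|\le Ck^{-3/2}\|\phi\|_k$ and $\|\varphi_p\|_k\le Ck^{3/2}$;
\item[(b)] $\|(k-\cH)^{-1}\phi^\perp\|_k\le Ck^{-1/2}\|\phi\|_k$, the inverse being taken on $\varphi_p^\perp$;
\item[(c)] $|(\cH\phi)(0)|\le Ck^{(a_*-1)/2}\|\phi\|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cH\phi$ as a constant plus an element of $H^1_0$. Each part pairs with $\varphi_r$ to give at most $Cr^{-1}\|\phi\|_{H^3}$. So $|\langle\phi,\varphi_r\rangle|\le Cr^{-3}\|\phi\|_{H^3}$ for all $r$. Elliptic regularity gives $\|\varphi_p\|_{H^m}\le Cp^m$ for each fixed $m$. Since $p\asymp\sqrt k$, (a) follows.

Let $v=(k-\cH)^{-1}\phi^\perp$. Both $v$ and $\cH v=kv-\phi^\perp$ vanish on the boundary, and $|k-\lambda_r|\ge c|r-p|(r+p)$ for $r\ne p$. Therefore
\[
\|v\|_{H^3}^2\le C\sum_{r\ne p}\frac{r^6\langle\phi,\varphi_r\rangle^2}{(k-\lambda_r)^2}\le\frac Ck\,\|\phi\|_{H^3}^2 .
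\]
Now iterate $\|v\|_{H^{m+2}}\le C(k\|v\|_{H^m}+\|\phi^\perp\|_{H^m})$, using $\|\phi^\perp\|_k\le C\|\phi\|_k$ from (a). This gives (b).

For (c), cut $\cH\phi$ off near the center and apply Fourier inversion and the Cauchy--Schwarz inequality. Since $1<a_*<I$,
\[
\int_{\R^{2a_*}}(1+|\xi|^2)^{-1}(1+|\xi|^2/k)^{-2I}\,d\xi\le Ck^{a_*-1},
\]
and (c) follows.
\end{proof}

We now construct real numbers $\omega_k$ and functions $\psi_k,\tilde\psi_k$, zero on the boundary, such that
\begin{equation}\label{recursion}
(k-\cH)\psi_k=s\sum_{i=1}^k\omega_i\psi_{k-i},\qquad
(k-\tilde\cH)\tilde\psi_k=s\sum_{i=1}^k\omega_i\tilde\psi_{k-i}\qquad(k\ge1).
\end{equation}
The same numbers $\omega_k$ occur in both equations. We use them to remove the small divisors $k-\lambda_p$ and $k-\tilde\lambda_p$.

Fix a large $K$, independent of $\eps$, and set $\omega_k$, $\psi_k$ and $\tilde\psi_k$ equal to zero for $0<k<K$. Put $\beta_k=\eps k^{-5/8}$ if $k\ge K$ is one of the $k_p$, and $\beta_k=0$ otherwise. For $k\ge K$ there are three cases.
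\begin{itemize}
\item If $k=k_p$, prescribe $\langle\psi_k,\varphi_p\rangle=k^{-3/2}\beta_k$. Choose $\omega_k$ so that the $\varphi_p$-component of the first equation holds.
\item If $k=\tilde k_p$, prescribe $\langle\tilde\psi_k,\tilde\varphi_p\rangle=0$. Choose $\omega_k$ so that the $\tilde\varphi_p$-component of the second equation holds.
\item Otherwise put $\omega_k=0$.
\end{itemize}
These choices are possible by \eqref{coupling}. All remaining components are determined by \eqref{recursion}, with divisors of size at least $\frac12$.

Put $N_k=|\omega_k|+\|\psi_k\|_k+\|\tilde\psi_k\|_k$ for $k\ge1$, and $(N*N)_k=\sum_{0<i<k}N_iN_{k-i}$. The terms with $i<k$ on the right of \eqref{recursion} have total norm at most $C(N*N)_k$. So \eqref{coupling} and Lemma \ref{resolvent}(a,b) give
\begin{equation}\label{major}
N_k\le C\bigl(\beta_k+(N*N)_k\bigr).
\end{equation}
For sequences $X=(X_k)_{k\ge1}$, define
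\[
[X]=\sup_{p\ge1}\ p^{5/4}\sum_{p^2\le k<(p+1)^2}|X_k| .
\]
Then $\sum|X_k|\le C[X]$ and $[\beta]\le C\eps$. Also $[X*X]\le C[X]^2$. Indeed, fix the smaller of the two indices in the convolution; the larger then ranges over boundedly many blocks, each of index comparable to $p$. Applying \eqref{major} inductively to the truncations of $N$ gives, for small $\eps$,
\begin{equation}\label{small}
[N]\le C\eps,\qquad [N*N]\le C\eps^2 .
\end{equation}

Part 2 needs the values at the center. By \eqref{recursion}, $k\psi_k(0)=(\cH\psi_k)(0)$. Lemma \ref{resolvent}(b,c) then gives
\[
\psi_k(0)=\frac{\lambda_p}k\langle\psi_k,\varphi_p\rangle\varphi_p(0)+O\Bigl(k^{a/2-2}\bigl(\beta_k+(N*N)_k\bigr)\Bigr),
\]
with $\lambda_p$ nearest to $k$. Put $\theta=\frac a2-\frac74$, so that $k^{-3/2}\varphi_p(0)\asymp k^\theta$. If $K$ is large enough, we obtain
\begin{equation}\label{center}
\psi_k(0)=m_k+e_k,\qquad ck^\theta\beta_k\le m_k\le Ck^\theta\beta_k,\qquad |e_k|\le Ck^\theta(N*N)_k .
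\end{equation}
In the same way,
\begin{equation}\label{centertilde}
|\tilde\psi_k(0)|\le Ck^{\theta+j/2}\bigl(\beta_k+(N*N)_k\bigr).
\end{equation}

It remains to sum the series. Let $\Omega(\zeta)=\sum\omega_k\zeta^{k-2}$. By \eqref{small}, $\Omega$ is continuous and $O(\eps)$ on the closed unit disc. Solve
\[
y''=\Omega y,\qquad y(0)=1,\quad y'(0)=0,\qquad\text{and put}\qquad T=\int_0^\zeta y^{-2}.
\]
On the closed disc, $y=1+O(\eps)$ in $C^2$ and $T=\zeta+O(\eps)$ in $C^3$. In particular $T$ is univalent. Define $h$ and $\tilde h$ by
\[
h(T(\zeta))=y^a\zeta\sum_{k\ge0}\psi_k(0)\zeta^k,\qquad
\tilde h(T(\zeta))=y^{\tilde a}\zeta^n\sum_{k\ge0}\tilde\psi_k(0)\zeta^k .
\]
They have the form required in Proposition \ref{pair}, and $h-\tau=O(\eps)$ on $|\tau|\le\frac12$.

For $|\zeta|<1$, the series $\Psi(s,\zeta)=\zeta e^{s/2}\sum\psi_k(s)\zeta^k$ converges in $C^2$ of the closed ball. By \eqref{recursion},
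\[
\zeta\Psi_\zeta=-s\Psi_{ss}-(a-s)\Psi_s+\zeta^2\Omega\,s\Psi,\qquad \Psi(a,\zeta)=0 .
\]
So for $-1<\zeta<0$, the function $W(z,\zeta)=\Psi(-z/\zeta,\zeta)$ solves the equation in \eqref{lens}. The corresponding $V$ has center value $h$, and hence equals $V_a[h]$. The same argument applies to $\tilde\Psi=\zeta^ne^{s/2}\sum\tilde\psi_k\zeta^k$, with the same $y$ and $T$. We conclude that
\begin{equation}\label{curve}
V_a[h]=V_{\tilde a}[\tilde h]=0\quad\text{on the curve}\quad z=-a\zeta/y(\zeta)^2,\quad\tau=T(\zeta).
\end{equation}

\subsection{Part 2: Domination at infinity}

Fix $-\frac14\le\tau<0$, and put $\Phi(\zeta)=1/(T(\zeta)-\tau)$ on the annulus $\frac12\le|\zeta|\le1$. Cauchy's formula and the beta integral give
\begin{equation}\label{beta}
\begin{aligned}
V_a[h](z,\tau)&=(a-1)\int_0^1V_1[h](rz,\tau)\,(1-r)^{a-2}\,dr,\\
V_1[h](z,\tau)&=\frac1{2\pi i}\oint h(T(\zeta))\,e^{z\Phi(\zeta)}\,\Phi(\zeta)\,T'(\zeta)\,d\zeta ,
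\end{aligned}
\end{equation}
over any circle $|\zeta|=\text{const}\in[\frac12,1)$. So we study the integrals
\[
J_k[A]=\frac{\sqrt z}{2\pi i}\oint A(\zeta)\,\zeta^k\,e^{z(\Phi(\zeta)-\Phi(1))}\,\frac{d\zeta}\zeta\qquad(k\ge0),
\]
where $A$ is holomorphic in the annulus and $C^2$ on its closure.

Put $b=-\Phi'(1)$ and $v=\Phi'(1)+\Phi''(1)$. Then $b\asymp1$, $v\asymp1$, and
\[
\operatorname{Re}\Phi(e^{i\vartheta})\le\Phi(1)-c\vartheta^2\qquad(|\vartheta|\le\pi).
\]
These facts are immediate when $T(\zeta)=\zeta$. They persist for small $\eps$, because $T$ is $C^3$-close to the identity and is real on the real axis.

\begin{lemma}\label{packets}
Let $z\ge4$, $\nu=(k-bz)/\sqrt z$ and $\|A\|_{C^2}\le1$. Then
\[
J_k[A]=\frac{A(1)}{\sqrt{2\pi v}}\,e^{-\nu^2/2v}+O(z^{-1/2}).
\]
Moreover, $|J_k[A]|\le C(1+|\nu|)^{-3}$ for $\nu\le0$, and $|J_k[A]|\le Ce^{-\nu}$ for $\nu\ge0$.
\end{lemma}

\begin{proof}
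Let $\rho(w)=\Phi(e^w)-\Phi(1)+bw=\frac12vw^2+O(|w|^3)$. Integrating over the unit circle,
\[
J_k[A]=\frac1{2\pi}\int_{|t|\le\pi\sqrt z}e^{i\nu t}A(e^{it/\sqrt z})\,E(t)\,dt,\qquad E(t)=e^{z\rho(it/\sqrt z)} .
\]
The function $E$ and its first three derivatives are bounded by $Ce^{-ct^2}$. Also $E(t)=e^{-vt^2/2}+O(z^{-1/2}e^{-ct^2})$. This gives the first assertion.

For $\nu\le-1$, integrate by parts twice. The term in which both derivatives fall on $A$ carries a factor $1/z$. Integrate the other terms by parts once more. This yields
\[
|J_k[A]|\le C\bigl(|\nu|^{-3}+z^{-1}\nu^{-2}+e^{-cz}\bigr),
\]
which suffices because $|\nu|\le b\sqrt z$.

For $\nu\ge0$, use the circle $\zeta=e^w$, $w=(-1+it)/\sqrt z$. Since $\rho'(w)=O(|w|)$, we have $\operatorname{Re}z\rho(w)\le-ct^2+C(1+|t|)$ there. The remaining exponential factor has modulus $e^{-\nu}$.
\end{proof}

Put $P=\sqrt{bz}$ and $\kappa=2\theta-\frac54=a-\frac{19}4$. Since $a\ge2$, we have $\kappa>-3$. Let $\|A\|_{C^2}\le C$. On the block $p^2\le k<(p+1)^2$, the lemma bounds $|J_k[A]|$ by $C(1+|p-P|)^{-3}$, and by $Ce^{-c(p-P)}$ if $p>P$. Hence, for any sequence $X$,
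\begin{equation}\label{sum}
\sum_{k\ge1}k^\theta\,|X_k|\,|J_k[A]|\le CP^\kappa[X].
\end{equation}
For fixed $L\ge1$, the blocks with $|p-P|>L$ contribute at most $(CL^{-2}+o(1))P^\kappa[X]$ as $z\to\infty$. The condition $\kappa>-3$ is what makes the blocks with $p\le P/2$ negligible.

Let $h^\circ(\tau)=h(\tau)-\tau$. By \eqref{beta},
\[
\sqrt z\,e^{-z\Phi(1)}\,V_1[h^\circ](z,\tau)=J_0[A_0]+\sum_{k\ge K}(m_k+e_k)\,J_k[A],
\]
where $A=\zeta^2y^a\Phi T'$ and $A_0=\zeta(\zeta y^a-T)\Phi T'$. Here $A(1)\ge c$ and $\|A_0\|_{C^2}\le C\eps$.

The first term on the right is $O(\eps P^{-3})$. By \eqref{small}, \eqref{center} and \eqref{sum}, the $e_k$ contribute $O(\eps^2P^\kappa)$. For fixed $L$ and large $z$, the terms $m_kJ_k[A]$ in the blocks $|p-P|\le L$ are nonnegative, by Lemma \ref{packets}. The gaps between the $k_p$ near $P^2$ are $O(P)$, so some $k_p$ has $|\nu|\le C$. That term alone is at least $c\eps P^\kappa$.

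Choose $L$ large, then $z_0$ large, and then $\eps$ small. We obtain
\[
V_1[h^\circ]\ge c\eps\,z^{(\kappa-1)/2}e^{z\Phi(1)}\quad(z\ge z_0),\qquad |V_1[h^\circ]|\le C\eps\quad(0\le z\le z_0).
\]
Insert this in \eqref{beta}, and note that $V_a[h]=\tau+z/a+V_a[h^\circ]$. It follows that there is $z_1>a$, independent of $\eps$, such that
\begin{equation}\label{lower}
V_a[h](z,\tau)\ge c\eps\,z^{(\kappa+1)/2-a}\,e^{z\Phi(1)}\qquad(z\ge z_1).
\end{equation}

For $\tilde h$, use \eqref{centertilde} and the analogue of \eqref{sum} with $\theta+j/2$ and $\kappa+j$. The term $k=0$ is $O(P^{-3})$. So $|V_1[\tilde h]|\le C(1+z)^{(\kappa+j-1)/2}e^{z\Phi(1)}$ for $z\ge0$. By \eqref{beta} with $\tilde a=a+j$,
\begin{equation}\label{upper}
z^{j/2}\,|V_{\tilde a}[\tilde h](z,\tau)|\le C\,z^{(\kappa+1)/2-a}\,e^{z\Phi(1)}\qquad(z\ge z_1).
\end{equation}
Together, \eqref{lower} and \eqref{upper} prove Proposition \ref{pair} for $z\ge z_1$.

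Finally, on $0\le z\le z_1$ we have $\partial_zV_a[h]=1/a+O(\eps)\ge1/(2a)$ for small $\eps$, while $\partial_zV_{\tilde a}[\tilde h]$ is bounded. By \eqref{curve}, the two functions have a common zero $z(\tau)\in(0,a)$. Therefore
\[
|V_{\tilde a}[\tilde h]|\le C|z-z(\tau)|\le2aC\,|V_a[h]|
\]
on this interval. This completes the proof of Proposition \ref{pair}, and hence of Theorems \ref{counter} and \ref{mean}. \qed

\end{document}
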